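\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\mE{\mathbb{E}}
\def\mP{\mathbb{P}}
\def\mT{\mathbb{T}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\e{{\rm e}}
\def\dif{{\rm d}}
\def\div{{\rm div}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}
\allowdisplaybreaks

\title[The nonlocal Vlasov--Poisson--Fokker--Planck system]{Global smooth solutions and heat kernel asymptotics for the nonlocal Vlasov--Poisson--Fokker--Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional system
\[
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=\Delta^{\alpha/2}_vf,\qquad \alpha\in(0,2],
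\]
where $E$ is the repulsive or attractive Coulomb field generated by $f$. Every nonnegative initial datum in $L^1\cap L^\infty$ gives rise to a global solution which is smooth in $(x,v)$ for $t>0$. No smallness, moment or energy condition is imposed, and the bounds depend only on the mass and the supremum of the datum. Uniqueness holds under a mild decay condition in $v$. Every solution disperses and is asymptotic to a multiple of the heat kernel of the kinetic operator. For $\alpha<2$ and compactly supported data of any size, the convergence holds in relative error, uniformly over the phase space. Hence the explicit two-sided heat kernel estimates of Hou and Zhang hold for the nonlinear solution at large times.
\end{abstract}

\maketitle

\section{Introduction}

Two-sided heat kernel estimates give an almost complete description of a linear diffusion. In nonlinear problems they are mostly used perturbatively, and then they control solutions for a short time or for small data. One would like to know when the heat kernel also governs large solutions. We consider this question for the basic mean-field model built on a nonlocal kinetic operator.

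Let $\alpha\in(0,2]$ and let $L$ be the L\'evy process in $\R^3$ with $\mE\e^{{\rm i}\eta\cdot L_t}=\e^{-t|\eta|^\alpha}$. The heat kernel of $\Delta^{\alpha/2}_v+v\cdot\nabla_x$ is the density $p_t(z)$, $z=(x,v)$, of $(\int_0^tL_s\dif s,L_t)$. It satisfies
\[
p_t(z)=t^{-3-\frac6\alpha}p_1(\mT_tz),\qquad \mT_tz:=(t^{-1-\frac1\alpha}x,t^{-\frac1\alpha}v).
\]
For $\alpha=2$ it is Kolmogorov's Gaussian kernel. For $\alpha<2$, Hou and Zhang \cite[Theorem 1.1]{HZ} proved that
\begin{align}\label{HZ}
p_1(z)\asymp\cN(z):=(1+|z|)^{-4-\alpha}\Big(1+\inf_{s\in[0,1]}|x-sv|\Big)^{-2-\alpha},\qquad |\nabla p_1(z)|\lesssim p_1(z).
\end{align}

If the particles also interact through electrostatic or gravitational forces, their density $f(t,x,v)\geq0$ solves the Vlasov--Poisson--Fokker--Planck system
\begin{align}\label{VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=\Delta^{\alpha/2}_vf,\qquad E=K*\rho,\qquad \rho=\int_{\R^3}f\dif v,
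\end{align}
where $K(x)=\pm x/(4\pi|x|^3)$. Without the right-hand side this is the Vlasov--Poisson system, whose global regularity in three dimensions is due to Pfaffelmoser \cite{Pf}, Schaeffer \cite{Sch}, and Lions and Perthame \cite{LP}. For $\alpha=2$, Bouchut \cite{Bo93} constructed global strong solutions when $f_0\in L^1\cap L^\infty$ has a velocity moment of order greater than $6$. All these results rest on the energy or on higher moments.

For $\alpha<2$ these quantities are not available, because the noise makes every velocity moment of order $\geq\alpha$ infinite at once. To our knowledge, global smooth solutions of \eqref{VP} were then known only for $\alpha>1$ and small data \cite{HRZ}. The behavior as $t\to\infty$ raises a second difficulty, present also for $\alpha=2$. In the attractive case the noiseless system has steady states of every mass, so the dispersion of large solutions cannot follow from a perturbation argument.

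In this paper we settle global regularity and large time behavior for all $\alpha\in(0,2]$, for both signs of $K$, and for data of any size. The main point is an a priori estimate which involves no moments at all.

\subsection{Main result}
Let $0\leq f_0\in L^1\cap L^\infty(\R^6)$ be nonzero, and put
\[
M:=\|f_0\|_1,\qquad F:=\|f_0\|_\infty.
\]
By a \emph{solution} we mean a distributional solution $f$ of \eqref{VP} on $(0,\infty)\times\R^6$ with the following properties:
\begin{itemize}
\item $0\leq f\leq F$ and $\|f(t)\|_1=M$ for all $t\geq0$;
\item $t\mapsto f(t,z)\dif z$ is narrowly continuous on $[0,\infty)$, and $f(0)=f_0$;
\item $\rho$ is bounded on $[t_0,t_1]\times\R^3$ whenever $0<t_0<t_1<\infty$.
\end{itemize}
For uniqueness we use the condition
\begin{align}\label{Star}
\|f_0\|_*:=\int_{\R^3}\mathop{\rm ess\,sup}_{x\in\R^3,\ |w-v|\leq1}f_0(x,w)\,\dif v<\infty.
\end{align}
It holds if $f_0(x,v)\leq C(1+|v|)^{-3-\eps}$ for some $\eps>0$. Below, a constant that depends on $M$ and $F$ depends only on upper bounds for them.

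\begin{thrm}\label{thm1}
Let $\alpha\in(0,2]$ and $0\leq f_0\in L^1\cap L^\infty(\R^6)$.
\begin{enumerate}[(i)]
\item {\bf (Existence):} There is a solution of \eqref{VP} with initial datum $f_0$.
\item {\bf (Universal bounds):} Every solution is classical for $t>0$. For any $k\geq0$ and $t_0>0$ there is a constant $C=C(\alpha,M,F,k,t_0)$ such that
\[
\sup_{t\geq t_0}\Big(\|f(t)\|_{C^k(\R^6)}+\|\rho(t)\|_{C^k(\R^3)}+\|E(t)\|_{C^k(\R^3)}\Big)\leq C.
\]
\item {\bf (Uniqueness):} Under \eqref{Star}, there is exactly one solution with $\rho\in L^\infty([0,\infty)\times\R^3)$.
\end{enumerate}
\end{thrm}

To describe the large time behavior, we write
\[
\theta_tz:=(x+tv,v),\qquad P_tg(z):=\int_{\R^6}p_t(z-\theta_tz_0)g(z_0)\dif z_0.
\]

\begin{thrm}\label{thm2}
Let $\alpha\in(0,2]$ and let $f$ be any solution of \eqref{VP}.
\begin{enumerate}[(i)]
\item {\bf (Decay):} There is a constant $C=C(\alpha,M,F)$ such that for all $t\geq1$,
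\[
\|f(t)\|_\infty\leq Ct^{-3-\frac6\alpha},\qquad \|\rho(t)\|_\infty\leq Ct^{-3-\frac3\alpha},\qquad \|E(t)\|_\infty\leq Ct^{-2-\frac2\alpha}.
\]
\item {\bf (Asymptotic profile):} For every $q\in[1,\infty]$,
\[
\lim_{t\to\infty}t^{(3+\frac6\alpha)(1-\frac1q)}\|f(t)-Mp_t\|_q=0.
\]
\item {\bf (Two-sided estimates):} Let $\alpha<2$. There is a constant $C=C(\alpha,M,F)$ such that for all $t\geq2$ and $z\in\R^6$,
\begin{align}\label{Rel}
\big|f(t,z)-P_{t-1}f(1)(z)\big|\leq Ct^{-1/170}P_{t-1}f(1)(z).
\end{align}
For the solution in Theorem \ref{thm1}(iii), one may replace $P_{t-1}f(1)$ by $P_tf_0$, with $C$ depending also on $\|f_0\|_*$. If moreover $f_0$ has compact support, then
\begin{align}\label{Rel2}
\sup_{z\in\R^6}\left|\frac{f(t,z)}{Mp_t(z)}-1\right|=O(t^{-1/170}),\qquad t\to\infty.
\end{align}
In this case $f(t,z)\asymp Mt^{-3-\frac6\alpha}\cN(\mT_tz)$ for all large $t$ and all $z\in\R^6$.
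\end{enumerate}
\end{thrm}

\begin{remark}\rm
The decay rates in (i) are those of $p_t$, and by (ii) the rate for $f$ is exact. In particular, a self-gravitating cloud of arbitrary mass evaporates completely, at a speed controlled by $M$ and $F$ alone. We have not tried to optimize the exponent $1/170$.
\end{remark}

\begin{remark}\rm
We do not prove uniqueness without \eqref{Star}. The proof of Theorem \ref{thm1}(iii) shows that two solutions which agree at some time $t_0>0$ agree afterwards, so uniqueness could only fail at $t=0$.
\end{remark}

\subsection{Related work}
For $\alpha=2$, global regularity in dimensions one and two goes back to Degond \cite{De}. In dimension three, besides \cite{Bo93}, Bouchut \cite{Bo95} studied the smoothing effect of the system, and Castella \cite{Cas98} allowed infinite kinetic energy by using moments in $x$. Convergence to Kolmogorov's kernel was proved by Carrillo, Soler and V\'azquez \cite{CSV} and by Carpio \cite{Car}, for small data or for solutions assumed to decay suitably. As far as we know, both the removal of all moment conditions and the asymptotics for large data of either sign are new even for $\alpha=2$.

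For $\alpha\in(1,2]$, Hao, R\"ockner and Zhang \cite{HRZ} developed a theory of kinetic mean-field equations with singular kernels in anisotropic Besov spaces. For \eqref{VP} it gives local solutions, and global decaying solutions under a smallness condition. Their data may be more singular than ours.

On the linear side, the one-dimensional version of \eqref{HZ} was also obtained by Grube \cite{Gru}. Auscher and Niebel \cite{AN} proved the sharp upper bound for rough symmetric jump kernels, by combining Nash's method with a decomposition into small and large jumps. For singular forces and $\alpha=2$ we refer to \cite{RZ,JKY}, which treat drifts of Kato and critical Morrey type. The forces that we have to handle belong to $L^1_tL^4_x$, which is supercritical for the scaling of $p_t$ for every $\alpha$.

\subsection{Strategy of proof}
The proof of Theorem \ref{thm1} has three ingredients.

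The first is a bound for $\int\|E\|_4\dif t$ in terms of $M$ and $F$ only (Lemma \ref{L:field}). We start from the representation of the field used by Lions and Perthame \cite{LP} and by Bouchut \cite{Bo93}. We integrate it in time and apply the kinetic Strichartz estimate to the free evolution of $f(\tau)$, for each $\tau$ separately. Dispersive estimates were used for solutions of infinite energy by Perthame \cite{Pe} and Castella \cite{Cas99}.

The second is a heat kernel bound for the linear equation with a force in $L^1_tL^4_x$ (Lemma \ref{L:nash}). It follows from Nash's argument \cite{Na} and a Fourier multiplier of the kind used for hypoelliptic estimates in \cite{Bo02,Al}. As in \cite{HZ}, we separate the small jumps from the large ones. Conditionally on the large jumps, the force is only translated, and the remaining noise has all moments.

The third is a gain of a small power. If $\|E\|_\infty\leq B$, the linear theory gives $\|\rho\|_\infty\lesssim B^{3-\eps_0}$ (Lemma \ref{L:density}), while the representation of the field gives essentially $B\lesssim\|\rho\|_\infty^{1/3}$. These two inequalities close the estimate.

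The resulting bounds can be restarted at any time, so they are uniform as $t\to\infty$. This yields a first, non-optimal decay of $\|f(t)\|_\infty$. It is enough to apply the a priori estimates again after rescaling, and this produces the optimal rates. The estimates \eqref{HZ} then give \eqref{Rel} and \eqref{Rel2}.

Theorems \ref{thm1} and \ref{thm2} are proved in Sections 2 and 3. We write $\<z\>:=(1+|z|^2)^{1/2}$, $r':=r/(r-1)$, and $\|\cdot\|_{a\to b}$ for the operator norm from $L^a$ to $L^b$. The implicit constants in $\lesssim$ and $\asymp$ depend only on $\alpha$ and on the exponents involved.

\section{Proof of Theorem \ref{thm1}}

We use the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities in the form
\begin{align}\label{K1}
\begin{split}
&\|K*\rho\|_{L^{3/2,\infty}}\lesssim\|\rho\|_1,\qquad \|K*\rho\|_4\lesssim\|\rho\|_{12/7},\\
&\|K*\rho\|_\infty\lesssim\|\rho\|_1^{1/3}\|\rho\|_\infty^{2/3},\qquad \|\nabla K*\rho\|_q\lesssim\|\rho\|_q\quad(1<q<\infty).
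\end{split}
\end{align}
With $k_h(a):=\min\{h|a|^{-3},|a|^{-2}\}$ and the concave function $\varpi(h):=h\log(\e+1/h)$, we also have
\begin{align}\label{K2}
|K(a)-K(b)|\lesssim k_{|a-b|}(a)+k_{|a-b|}(b),\qquad \|k_h*\rho\|_\infty\lesssim(\|\rho\|_1+\|\rho\|_\infty)\varpi(h).
\end{align}
Thus a bounded integrable density generates a bounded log-Lipschitz field.

For a given field $E(t,x)$, consider the linear equation
\begin{align}\label{Lin}
\partial_tg+v\cdot\nabla_xg+E\cdot\nabla_vg=\Delta_v^{\alpha/2}g
\end{align}
and the associated SDE for $Z=(X,V)$,
\begin{align}\label{SDE}
\dif X_t=V_t\dif t,\qquad \dif V_t=E(t,X_t)\dif t+\dif L_t.
\end{align}
We call $E$ \emph{admissible} if it is measurable and $\nabla_x^kE$ is bounded for every $k\geq0$. In this case, for each path of $L$, the flow $\Psi_{t,s}$ of \eqref{SDE} is a volume preserving diffeomorphism of $\R^6$. Hence
\[
U_{t,s}g:=\mE\big[g\circ\Psi_{t,s}^{-1}\big]
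\]
solves \eqref{Lin}, preserves positivity and mass, and is a contraction in every $L^q$. Reversing time and velocity turns \eqref{SDE} into an equation of the same form, with the time-reversed field. Therefore all our estimates for $U$ apply to its adjoint as well.

The first lemma allows us to transfer estimates from admissible fields to solutions.

\begin{lemma}\label{L:rep}
Let $E$ be bounded and log-Lipschitz in $x$, uniformly on $[t_0,t_1]$, and let $E_\eps$ be its mollification in $x$. Let $g\geq0$ be a narrowly continuous solution of \eqref{Lin} on $[t_0,t_1]$ with bounded mass. Then $U^\eps_{t,t_0}g(t_0)\to g(t)$ narrowly, where $U^\eps$ corresponds to $E_\eps$. Moreover, $g(t)$ is obtained by transporting $g(t_0)$ along \eqref{SDE}.
\end{lemma}

\begin{proof}
Put $\Lambda:=\log(1/\eps)$. Then $\|E-E_\eps\|_\infty\leq C\eps\Lambda$ and $\|\nabla E_\eps\|_\infty\leq C\Lambda$. The linearized flow solves $\ddot y=(\nabla E_\eps)y$, so $\Psi^\eps_{t,s}$ has Lipschitz constant at most $C\sqrt\Lambda\,\e^{C\sqrt\Lambda}$.

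For $\varphi\in C_c^\infty$, the function $\varphi_\eps(s,z):=\mE\varphi(\Psi^\eps_{t,s}(z))$ solves the backward equation with field $E_\eps$. We test \eqref{Lin} against $\varphi_\eps(s,z)\chi(z/R)$, where $\chi$ is a cutoff function, and let $R\to\infty$. This gives
\[
\left|\int\varphi\,\big(g(t)-U^\eps_{t,t_0}g(t_0)\big)\dif z\right|\leq\int_{t_0}^t\!\!\int g\,|E-E_\eps|\,|\nabla_v\varphi_\eps|\,\dif z\dif s\to0.
\]
By Osgood's lemma, \eqref{SDE} has a unique solution for each path of $L$, and it is the limit of the solutions with field $E_\eps$. Both assertions follow.
\end{proof}

Next we recall the representation of the field, following \cite{LP,Bo93}. Let $\pi_s$ be the density of $\int_0^sL_r\dif r$, so that $\|\pi_s\|_\infty\lesssim s^{-3-3/\alpha}$. For a solution $f$, put
\[
\cS_sg(x):=\int_{\R^3}g(x-sv,v)\dif v,\qquad \rho_{t,s}:=\int_{\R^3}P_sf(t-s)\dif v=\pi_s*\cS_sf(t-s).
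\]
Thus $\rho_{t,s}$ is the spatial density that one would see at time $t$ if the force were switched off at time $t-s$.

\begin{lemma}\label{L:duh}
Let $f$ be a solution, $0<t_0<t$, $r\in(\frac32,2)$ and $q\in[r',\infty)$. Then
\begin{align}\label{Duh}
\|E(t)\|_q\lesssim\|K*\rho_{t,t-t_0}\|_q+F^{\frac1r}\int_0^{t-t_0}s^{1-\frac3r}\|E(t-s)\|_r\,\|\rho_{t,s}\|_{q/r'}^{1/r'}\,\dif s.
\end{align}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\R^3)$, test \eqref{VP} on $[t_0,t]$ against $(\pi_{t-\tau}*\varphi)(x+(t-\tau)v)$, which solves the free backward equation in $(\tau,x,v)$. We get
\[
\rho(t)=\rho_{t,t-t_0}-\div\int_0^{t-t_0}j_s\,\dif s,\qquad j_s:=s\,\pi_s*\cS_s(Ef)(t-s).
\]
By H\"older's inequality in $v$ and $f\leq F$,
\[
|\cS_s(Ef)|\leq s^{-\frac3r}\|E\|_r\big(\cS_s(f^{r'})\big)^{\frac1{r'}}\leq s^{-\frac3r}F^{\frac1r}\|E\|_r(\cS_sf)^{\frac1{r'}}.
\]
Jensen's inequality then gives $|j_s|\leq s^{1-3/r}F^{1/r}\|E(t-s)\|_r\,\rho_{t,s}^{1/r'}$. Since $j\mapsto K*\div j$ is bounded on $L^q$, we obtain \eqref{Duh}.
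\end{proof}

We shall need the Strichartz estimate for free transport (\cite{CP,KT}, see also \cite{BBGL}). In dimension three it states that, for $1<q<2$,
\begin{align}\label{Str}
\Big(\int_0^\infty\|\cS_sg\|_q^m\,\dif s\Big)^{1/m}\lesssim\|g\|_a,\qquad \frac2m=3\Big(1-\frac1q\Big),\quad \frac1a=\frac12\Big(1+\frac1q\Big).
\end{align}
The next lemma is the first ingredient of the proof. It takes no advantage of the noise.

\begin{lemma}\label{L:field}
Let $f$ be a solution, $0\leq t_0<t_1$ and $\ell:=t_1-t_0$. If $MF\ell\leq1$, then
\[
\int_{t_0}^{t_1}\|E(t)\|_4\,\dif t\lesssim M^{\frac7{12}}\ell^{\frac16}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may take $t_0>0$, so that $I:=\int_{t_0}^{t_1}\|E\|_4\dif t$ is finite. We use $F$ only as an upper bound for $f$, so we may assume $F=1/(M\ell)$. Put $I_0:=M^{7/12}\ell^{1/6}$. We integrate \eqref{Duh} over $t\in[t_0,t_1]$, with $q=4$ and $r=9/5$, and use $\|\rho_{t,s}\|_b\leq\|\cS_sf(t-s)\|_b$ for $b\geq1$.

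By \eqref{K1} and \eqref{Str} with $(q,m,a)=(\frac{12}7,\frac85,\frac{24}{19})$, the first term contributes
\[
\int_0^\ell\|\cS_sf(t_0)\|_{12/7}\,\dif s\lesssim\ell^{\frac38}M^{\frac{19}{24}}F^{\frac5{24}}=I_0.
\]
In the second term we substitute $\tau=t-s$. It is bounded by
\[
\int_{t_0}^{t_1}\|E(\tau)\|_{9/5}\,J(\tau)\,\dif\tau,\qquad J(\tau):=F^{\frac59}\int_0^\ell s^{-\frac23}\|\cS_sf(\tau)\|_{16/9}^{4/9}\,\dif s.
\]
H\"older's inequality and \eqref{Str} with $(q,m,a)=(\frac{16}9,\frac{32}{21},\frac{32}{25})$ give
\[
J(\tau)\lesssim F^{\frac59}\Big(\int_0^\ell s^{-\frac{16}{17}}\dif s\Big)^{\frac{17}{24}}\|f(\tau)\|_{32/25}^{4/9}\lesssim\ell^{\frac1{24}}M^{\frac{25}{72}}F^{\frac{47}{72}}=(M\ell^2)^{-\frac{11}{36}}.
\]
Interpolating between $L^{3/2,\infty}$ and $L^4$, we have $\|E\|_{9/5}\lesssim M^{11/15}\|E\|_4^{4/15}$. Hence
\[
I\lesssim I_0+(M\ell^2)^{-\frac{11}{36}}(M\ell)^{\frac{11}{15}}I^{\frac4{15}}=I_0+I_0^{\frac{11}{15}}I^{\frac4{15}},
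\]
and therefore $I\lesssim I_0$.
\end{proof}

We now turn to the linear theory. In Lemmas \ref{L:freq}--\ref{L:smooth} the field is admissible.

Write $L=L^{(0)}+L^{(1)}$, where $L^{(1)}$ is the sum of the jumps of size greater than $1$. For $\alpha=2$ we put $L^{(1)}=0$. The two parts are independent, and $\sup_{t\leq1}|L^{(0)}_t|$ has all moments. The characteristic exponent $\psi\geq0$ of $L^{(0)}$ satisfies $\psi(\eta)\gtrsim|\eta|^\alpha$ for $|\eta|\geq1$. We denote by $\Psi^{(0)}$ and $U^{(0)}$ the flow and the evolution operators with $L^{(0)}$ in place of $L$.

Let $Z^{(i)}_t=(X^{(i)}_t,L_t^{(i)}):=(\int_0^tL^{(i)}_s\dif s,L^{(i)}_t)$. Conditioning on $L^{(1)}$, we find
\begin{align}\label{Cond}
U_{t,0}g(z)=\mE\Big[\big(U^{(0),\omega}_{t,0}g\big)(z-Z^{(1)}_t)\Big],
\end{align}
where $U^{(0),\omega}$ corresponds to the field $E(t,x+X^{(1)}_t)$. This field has the same norms as $E$. Thus any bound for $U^{(0)}$ between translation invariant norms is inherited by $U$.

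Let $\hat u(\xi,\eta)$ be the Fourier transform of $u(x,v)$. For $\lambda\geq1$, set
\[
\Omega_\lambda:=\{|\xi|\leq\lambda^{16},\ |\eta|\leq\lambda\},\qquad\text{so that}\qquad|\Omega_\lambda|\asymp\lambda^{51}.
\]

\begin{lemma}\label{L:freq}
Let $u(t)=U^{(0)}_{t,t_0}u_0$ with $u_0\in L^2$, and let $A:=\int_{t_0}^{t_1}\min\{\|E\|_4,\|E\|_\infty\}\dif t$. For all $\lambda\geq1$,
\[
\int_{t_0}^{t_1}\!\!\int_{\Omega_\lambda^c}|\hat u|^2\,\dif\xi\dif\eta\dif t\lesssim(1+A)\lambda^{-\alpha}\|u_0\|_2^2.
\]
\end{lemma}

\begin{proof}
We may assume $u_0\in C_c^\infty$. Then $u(t)$ is a Schwartz function, and
\[
\partial_t\hat u=\xi\cdot\nabla_\eta\hat u-\psi(\eta)\hat u-{\rm i}\eta\cdot\widehat{Eu}.
\]
The energy identity gives $\|u(t)\|_2\leq\|u_0\|_2$ and $\iint\psi|\hat u|^2\lesssim\|u_0\|_2^2$, where $\iint$ denotes integration in $(t,\xi,\eta)$. Hence
\begin{align}\label{Eta}
\iint_{|\eta|>\lambda}|\hat u|^2\lesssim\lambda^{-\alpha}\|u_0\|_2^2.
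\end{align}
Let $\chi$ be smooth, with $\1_{B_1}\leq\chi\leq\1_{B_2}$, and define
\[
b(\xi,\eta):=\frac{\xi\cdot\eta}{|\xi|^2}\,\chi(\eta/\lambda)\,\1_{\{|\xi|>\lambda^{16}\}}.
\]
Then
\[
|b|\leq2\lambda^{-15},\qquad |b||\eta|\leq4\lambda^{-2}\min\{1,|\xi|^{-\frac34}\},\qquad \xi\cdot\nabla_\eta b\geq\1_{\{|\xi|>\lambda^{16},|\eta|\leq\lambda\}}-C\1_{\{|\eta|>\lambda\}}.
\]
Moreover,
\[
\int(\xi\cdot\nabla_\eta b)|\hat u|^2=-\frac{\dif}{\dif t}\int b|\hat u|^2-2\int b\psi|\hat u|^2-2\,{\rm Re}\int{\rm i}b\,\eta\cdot\widehat{Eu}\;\overline{\hat u}.
\]
After integration in time, the first two terms on the right are $\lesssim\lambda^{-15}\|u_0\|_2^2$. For the last one we use $L^{4/3}(\R^3)\subset\dot H^{-3/4}(\R^3)$ in the $x$ variable, which gives $\||\xi|^{-3/4}\widehat{Eu}\|_2\lesssim\|E\|_4\|u\|_2$. We also have $\|Eu\|_2\leq\|E\|_\infty\|u\|_2$. So this term contributes $\lesssim\lambda^{-2}A\|u_0\|_2^2$. Together with \eqref{Eta} and $\alpha\leq2$, this proves the lemma.
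\end{proof}

\begin{lemma}\label{L:nash}
Let $t\in(0,1]$, $A:=\int_0^t\min\{\|E\|_4,\|E\|_\infty\}\dif s$ and $N:=51/\alpha$.
\begin{enumerate}[(i)]
\item We have $\|U^{(0)}_{t,0}\|_{1\to\infty}+\|U_{t,0}\|_{1\to\infty}\lesssim((1+A)/t)^N$.
\item If $\int_0^t\|E\|_\infty\dif s\leq D$, then for every $n$ the kernel $\Gamma_t(z,z')$ of $U^{(0)}_{t,0}$ satisfies
\[
\Gamma_t(z,z')\leq C(\alpha,n,D,t)\<z'-\theta_tz\>^{-n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u_0\in L^2$ with $\|u_0\|_1\leq1$, and put $y(s):=\|U^{(0)}_{s,0}u_0\|_2^2$. This function is nonincreasing, and the Fourier transform of $U^{(0)}_{s,0}u_0$ is bounded by a constant. Lemma \ref{L:freq} on $[s/2,s]$ gives
\[
y(s)\lesssim\frac{1+A}{s}\lambda^{-\alpha}y(s/2)+\lambda^{51}.
\]
Take $\lambda^\alpha=C_0(1+A)/s$ with $C_0$ large. Then
\[
s^Ny(s)\leq\tfrac12(s/2)^Ny(s/2)+C(1+A)^N.
\]
Since $y$ is bounded, it follows that $y(s)\lesssim((1+A)/s)^N$ for $s\leq t$. This bounds the norm from $L^1$ to $L^2$. The same bound for the adjoint controls the norm from $L^2$ to $L^\infty$. Composing the two and using \eqref{Cond}, we get (i).

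(ii) For $0<s<t$, let $u_s$ and $w_s$ be the densities of $\Psi^{(0)}_{s,0}(z)$ and $(\Psi^{(0)}_{t,s})^{-1}(z')$. They exist and are bounded by (i). The Chapman--Kolmogorov equation reads
\begin{align}\label{CK}
\Gamma_t(z,z')=\int_{\R^6}u_s(z_1)w_s(z_1)\,\dif z_1.
\end{align}
Here and below, identities and estimates for kernels hold almost everywhere. If two sets $S$ and $S'$ cover $\R^6$, then \eqref{CK} and (i) yield
\begin{align}\label{Split}
\Gamma_t(z,z')\lesssim\Big(\frac{1+A}t\Big)^N\Big(\int_Su_{t/2}+\int_{S'}w_{t/2}\Big).
\end{align}
For every $z_1$, one of $|z_1-\theta_{t/2}z|$ and $|z_1-\theta_{-t/2}z'|$ is at least $c|z'-\theta_tz|$. This defines $S$ and $S'$. Under $u_{t/2}$ and $w_{t/2}$, respectively, these two distances are at most $C(D+\sup_{s\leq1}|L^{(0)}_s|)$. Now (ii) follows from Markov's inequality.
\end{proof}

A force of size $B$ can spread the velocities over a ball of volume $B^3$. The next lemma improves the resulting bound for the spatial density by a small power of $B$.

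\begin{lemma}\label{L:density}
Let $t\in(0,1]$ and $B\geq1$. Assume $\|E\|_\infty\leq B$ on $[0,t]$ and $\int_0^t\|E\|_4\dif s\leq A$. With $\eps_0:=1/(N+1)$, we have for all $g\in L^1$,
\[
\Big\|\int_{\R^3}U_{t,0}g\,\dif v\Big\|_\infty\lesssim\Big(\frac{1+A}t\Big)^{2N+4}B^{3-\eps_0}\|g\|_1.
\]
\end{lemma}

\begin{proof}
By \eqref{Cond} it suffices to consider $U^{(0)}$. Fix $z=(x,v)$, let $(X_s,V_s):=\Psi^{(0)}_{s,0}(z)$, and put $\mu(s):=\mE\<V_s-v\>$. Let $u_s$ be the density of $(X_s,V_s)$, and $\varrho_s$ that of $X_s$. For all $R>0$,
\[
\varrho_s(x_1)\lesssim R^3\|u_s\|_\infty+R^{-1}\int|v_1-v|u_s(x_1,v_1)\dif v_1.
\]
Optimizing in $R$ gives $\|\varrho_s\|_{4/3}\lesssim\|u_s\|_\infty^{1/4}\mu(s)^{3/4}$. By It\^o's formula and Lemma \ref{L:nash}(i),
\[
\mu'(s)\lesssim1+\|E(s)\|_4\|\varrho_s\|_{4/3}\lesssim1+\|E(s)\|_4\Big(\frac{1+A}s\Big)^{N/4}\mu(s)^{3/4}.
\]
We integrate this from $h:=tB^{-\eps_0}/2$ to $t/2$. Since $\mu(h)\lesssim1+hB$ and $N\eps_0=1-\eps_0$, we obtain
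\[
\mu(t/2)\lesssim1+hB+(1+A)^{N+4}h^{-N}\lesssim\Big(\frac{1+A}t\Big)^{N+4}B^{1-\eps_0}.
\]
For $R\geq2B$ we also have $\mP(|V_{t/2}-v|\geq R)\leq\mP(|L^{(0)}_{t/2}|\geq R/2)\lesssim R^{-4}$.

The same two bounds hold for the reversed flow started from $z'=(x',v')$. Put $R:=|v'-v|/2$, and apply \eqref{Split} with $S=\{|v_1-v|\geq R\}$ and $S'=\{|v_1-v'|\geq R\}$. Then
\[
\Gamma_t(z,z')\lesssim\Big(\frac{1+A}t\Big)^{2N+4}\Big(B^{1-\eps_0}R^{-1}\1_{\{R<2B\}}+R^{-4}\1_{\{R\geq2B\}}\Big).
\]
Integration in $v'$ completes the proof.
\end{proof}

The last linear lemma says that $U$ produces almost as much regularity as the flow can propagate.

\begin{lemma}\label{L:smooth}
Let $t\in(0,1]$, $k\in\mathbb N$ and $0<\sigma'<\sigma\leq k$. Assume that $\|E\|_\infty\leq B$ on $[0,t]$, and that
\[
\|h\circ\Psi_{t,s}^{-1}\|_{C^\sigma}\leq B\|h\|_{C^k}
\]
for all $h$, all $s\in[0,t]$ and every c\`adl\`ag path in place of $L$. Then
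\[
\|U_{t,0}g\|_{C^{\sigma'}}+\Big\|\int_{\R^3}U_{t,0}g\,\dif v\Big\|_{C^{\sigma'}}\leq C(\alpha,\sigma,\sigma',k,B,t)\|g\|_1.
\]
\end{lemma}

\begin{proof}
The hypothesis is stable under the translations in \eqref{Cond}, so again we only consider $U^{(0)}$. Let $u_s$ be the density of $\Psi^{(0)}_{s,0}(z)$. Then $\|u_{t/4}\|_2\leq C$. Fix an integer $m$, divide $[t/4,3t/4]$ into $m$ equal intervals, and let $\lambda\geq1$.

By Lemma \ref{L:freq}, at some time in the first interval the part of $u$ with frequencies outside $\Omega_\lambda$ has $L^2$-norm at most $C\lambda^{-\alpha/2}$. The remaining part has $C^k$-norm at most $C\lambda^{16k+26}$. We let the high frequency part evolve, split it in the same way in the second interval, and so on. At the end we apply the hypothesis to the $m$ low frequency parts, and the $L^2\to L^\infty$ bound to the last high frequency part. This gives
\[
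u_t=a_\lambda+b_\lambda,\qquad\|a_\lambda\|_{C^\sigma}\leq C_m\lambda^{16k+26},\qquad\|b_\lambda\|_\infty\leq C_m\lambda^{-m\alpha/2}.
\]
Since $\lambda$ and $m$ are arbitrary, real interpolation shows that $\|u_t\|_{C^{\sigma''}}\leq C$ for every $\sigma''<\sigma$.

Take $\sigma''>\sigma'$ and interpolate with Lemma \ref{L:nash}(ii). Then the $C^{\sigma'}$-norm of $u_t$ on the unit ball around $(x',v')$ is at most $C\<v'-v\>^{-4}$. It remains to integrate in $v'$ and against $g(z)\dif z$.
\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem \ref{thm1}]
We divide the proof into four steps. Constants may depend on $\alpha,M,F$.

\textbf{(Step 1).} We show that there is $N_0=N_0(\alpha)$ such that every solution satisfies
\begin{align}\label{Univ}
\|E(t)\|_\infty+\|\rho(t)\|_\infty\leq C(t\wedge1)^{-N_0},\qquad t>0.
\end{align}
Since $f(t+\cdot)$ is a solution with the same bounds $M$ and $F$, we may assume $t\leq1$. Applying Lemma \ref{L:field} on at most $1+MF$ intervals, we get
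\begin{align}\label{A4}
\int_0^1\|E(t)\|_4\dif t\leq C.
\end{align}
For $\tau\in(0,1]$, put $B(\tau):=1+\sup_{t\in[\tau,1]}\|E(t)\|_\infty<\infty$. Let $0<\tau<\tau'\leq1$, $h:=\tau'-\tau$ and $t\in[\tau',1]$.

For $s\in[0,h]$, the function $\rho_{t,s}$ is the spatial density at time $t$ of the solution of \eqref{Lin} which starts from $f(t-h)$ at time $t-h$ and has the field $E\1_{[t-h,t-s]}$. By Lemmas \ref{L:rep} and \ref{L:density} and by \eqref{A4},
\begin{align}\label{RR}
\sup_{s\in[0,h]}\|\rho_{t,s}\|_\infty\leq R:=Ch^{-2N-4}B(\tau)^{3-\eps_0},
\end{align}
where we may assume $R\geq1$. This includes $\rho_{t,0}=\rho(t)$.

Now use \eqref{Duh} with $t_0=t-h$, $r\in(\frac32,2)$ and $q>3$. We have
\[
\|K*\rho_{t,h}\|_q\leq Ch^{-3-\frac3\alpha},\qquad\|E(t-s)\|_r\leq CB(\tau)^{1-\frac3{2r}},\qquad\|\rho_{t,s}\|_{q/r'}\leq CR,
\]
and $s^{1-3/r}$ is integrable at $0$. Hence
\[
\|E(t)\|_q\leq Ch^{-3-\frac3\alpha}B(\tau)^{1-\frac3{2r}}R^{\frac1{r'}},\qquad\|\nabla E(t)\|_q\leq C\|\rho(t)\|_q\leq CR.
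\]
By the Gagliardo--Nirenberg inequality $\|E\|_\infty\lesssim\|E\|_q^{1-3/q}\|\nabla E\|_q^{3/q}$, we arrive at
\begin{align}\label{Iter}
B(\tau')\leq C(\tau'-\tau)^{-N_1}B(\tau)^\vartheta,
\end{align}
where $N_1=N_1(\alpha)$ and
\[
\vartheta:=\Big(1-\frac3q\Big)\Big(1-\frac3{2r}+\frac{3-\eps_0}{r'}\Big)+\frac3q(3-\eps_0).
\]
As $r\downarrow\frac32$ and $q\to\infty$, we have $\vartheta\to1-\eps_0/3$. Fix $r$ and $q$, depending only on $\alpha$, such that $\vartheta<1$.

Iterate \eqref{Iter} along the times $(1+2^{-n})t/2$, $n\geq0$. Since $B(t/2)<\infty$, we get $B(t)\leq Ct^{-N_1/(1-\vartheta)}$. Together with \eqref{RR}, this proves \eqref{Univ}.

\textbf{(Step 2).} We prove (ii). Fix $t_0>0$. By \eqref{Univ} and \eqref{K2}, the field is uniformly log-Lipschitz on $[t_0,\infty)$. By Osgood's lemma, the inverse flows over time intervals of length at most $1$ have a uniform H\"older modulus, with some exponent $\sigma>0$. The same is true for the mollified fields. Lemmas \ref{L:rep} and \ref{L:smooth}, with $k=1$, then bound $f$ and $\rho$ in $C^{\sigma/2}$ on $[2t_0,\infty)$.

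Suppose now that $\rho$ is bounded in $C^\sigma$ on $[t_1,\infty)$, for some non-integer $\sigma>0$. By the Schauder estimate, $E$ is bounded in $C^{1+\sigma}$. Hence the derivatives of the inverse flows are bounded in $C^\sigma$. Lemma \ref{L:smooth} bounds $f$ and $\rho$ in $C^{\sigma'}$ on $[t_1+t_0,\infty)$, for every $\sigma'<1+\sigma$. Since $t_0$ is arbitrary, finitely many repetitions give the bound in (ii).

By narrow continuity and these bounds, $E$, $f$ and their derivatives in $(x,v)$ are continuous for $t>0$. The equation then shows that $\partial_tf$ is continuous, so $f$ is a classical solution.

\textbf{(Step 3).} We prove (i). Let $K_\eps$ be the convolution of $K$ with a standard mollifier. This kernel is bounded and has bounded derivatives. So the system with $K_\eps$ in place of $K$ has a global solution $f_\eps$, given by the McKean--Vlasov SDE (see \cite{Sz}). Its field $E_\eps$ is admissible and bounded in $L^4$. Moreover, $0\leq f_\eps\leq F$ and $\|f_\eps(t)\|_1=M$.

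The inequalities \eqref{K1} hold for $K_\eps$, uniformly in $\eps$. Hence Lemmas \ref{L:duh} and \ref{L:field} and the estimate \eqref{Univ} hold for $f_\eps$, with the same proofs and with constants independent of $\eps$.

Let $\chi$ be as in Lemma \ref{L:freq}, and put $\chi_R(z):=\chi(x/R^2)\chi(v/R)$. Since
\[
\Big\|\int_{|v|\leq2R}f_\eps\,\dif v\Big\|_{4/3}\leq CR^{3/4},
\]
the equation gives
\[
\Big|\frac{\dif}{\dif t}\int f_\eps\chi_R\,\dif z\Big|\leq C\big(R^{-1}+R^{-\alpha}+R^{-\frac14}\|E_\eps(t)\|_4\big).
\]
By Lemma \ref{L:field}, the family $f_\eps(t)$ is tight, uniformly in $\eps$ and locally uniformly in $t\geq0$. Also $E_\eps(t)$ is bounded in $L^{3/2,\infty}\subset L^1_{\rm loc}$. So for $\varphi\in C_c^\infty$, the functions $t\mapsto\int f_\eps\varphi\,\dif z$ are uniformly Lipschitz.

Along a subsequence, $f_\eps(t)$ therefore converges narrowly for every $t\geq0$. The limit $f$ is narrowly continuous and satisfies $0\leq f\leq F$, $\|f(t)\|_1=M$, $f(0)=f_0$ and \eqref{Univ}. For $t>0$, the densities $\rho_\eps(t)$ are uniformly bounded and converge narrowly. Hence $E_\eps(t)\to K*\rho(t)$ locally uniformly. We can thus pass to the limit in $E_\eps f_\eps$, and $f$ is a solution.

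\textbf{(Step 4).} We prove (iii). Put $Q_\eps(t):=\int_0^t\|E_\eps\|_\infty\dif s$. The velocity component of $(\Psi^\eps_{t,0})^{-1}(x,v)$ lies within distance $Q_\eps(t)$ of $v-L_t$. Covering a ball by unit balls, we get
\[
\|\rho_\eps(t)\|_\infty\lesssim(1+Q_\eps(t))^3\|f_0\|_*.
\]
By \eqref{K1}, $Q_\eps'\lesssim M^{1/3}\|f_0\|_*^{2/3}(1+Q_\eps)^2$. So $\rho_\eps$ is uniformly bounded on an interval $[0,t_*]$, with $t_*>0$ independent of $\eps$. Together with \eqref{Univ}, this shows that the solution of Step 3 has a bounded density $\rho$.

For uniqueness we use a coupling argument in the spirit of Loeper \cite{Lo} and Miot \cite{Mi}. Let $f$ and $\bar f$ be two solutions with bounded spatial densities. By Lemma \ref{L:rep}, $f/M$ and $\bar f/M$ are the laws of solutions $Z$ and $\bar Z$ of \eqref{SDE}, with the same initial value and the same noise. The difference $d_t:=|Z_t-\bar Z_t|$ is bounded on bounded time intervals.

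Let primes denote an independent copy of $(Z,\bar Z)$. By \eqref{K2} and the subadditivity of $h\mapsto k_h$,
\begin{align*}
\mE|E(t,X_t)-\bar E(t,\bar X_t)|&\leq M\,\mE|K(X_t-X_t')-K(\bar X_t-\bar X_t')|\\
&\leq C\,\mE\big[(k_{d_t}+k_{d'_t})(X_t-X_t')+(k_{d_t}+k_{d'_t})(\bar X_t-\bar X_t')\big]\\
&\leq C\,\mE\varpi(d_t).
\end{align*}
In the last step we first integrated over the copy that does not appear in the subscript of $k$. By Jensen's inequality, $\mE d_t\leq C\int_0^t\varpi(\mE d_s)\dif s$. Osgood's lemma gives $d_t=0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We need two more facts about the linear equation with an admissible field. The first is a decay estimate for forces that are only bounded. What matters is that the exponent is greater than $1$.

\begin{lemma}\label{L:decay}
If $\|E(t)\|_4+\|E(t)\|_\infty\leq B$ for all $t\geq0$, then
\[
\|U_{t,0}\|_{1\to\infty}\leq C(\alpha,B)\,t^{-\frac9{4\alpha}},\qquad t\geq3.
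\]
\end{lemma}

\begin{proof}
Let $u(t)=U_{t,0}g$, where $0\leq g\in C_c^\infty$ has mass $1$, and let $\varrho:=\int u\,\dif v$. By Lemma \ref{L:density}, $\|\varrho(t)\|_4\leq C$ for $t\geq1$.

Put $y:=\|u\|_4^4$ and $\mathcal E:=\|(-\Delta_v)^{\alpha/4}(u^2)\|_2^2$. The transport terms do not change $y$. By the Stroock--Varopoulos inequality, which here reduces to $(a-b)(a^3-b^3)\geq\frac34(a^2-b^2)^2$, we have $y'\leq-c\,\mathcal E$.

Splitting the frequencies in $v$ at a level $\lambda>0$ and using $\int u^2\dif v\leq\varrho^{2/3}(\int u^4\dif v)^{1/3}$, we get
\[
y\lesssim\lambda^{-\alpha}\mathcal E+\lambda^3\int\Big(\int u^2\dif v\Big)^2\dif x\lesssim\lambda^{-\alpha}\mathcal E+\lambda^3\|\varrho\|_4^{4/3}y^{2/3}.
\]
For $t\geq1$, the choice $\lambda=cy^{1/9}$ with $c$ small gives $y'\leq-c'y^{1+\alpha/9}$. Hence
\[
\|u(t)\|_4\leq C(t-1)^{-\frac9{4\alpha}}.
\]
Finally, $\|U_{t+1,t}\|_{4\to\infty}\leq C$, by interpolating Lemma \ref{L:nash}(i) with the contraction property in $L^\infty$.
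\end{proof}

The second fact is that a small force changes the heat kernel by a small relative error. No regularity of the force enters the constants, even for $\alpha\leq1$.

\begin{lemma}\label{L:pert}
Let $\delta:=\int_0^1\|E\|_\infty\dif t\leq D$ and $\gamma:=\alpha/170$. There is a constant $C=C(\alpha,D)$ such that
\[
\|U_{1,0}-P_1\|_{1\to1}+\|U_{1,0}-P_1\|_{1\to\infty}\leq C\delta^\gamma.
\]
If $\alpha<2$, then for all $0\leq g\in L^1$,
\[
|U_{1,0}g-P_1g|\leq C\delta^\gamma P_1g.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_1$, $u_s$ and $w_s$ be as in \eqref{CK}, with $t=1$. Let $\bar\Gamma_1$, $\bar u_s$ and $\bar w_s$ be the same objects for $E=0$. With the same noise, the two flows differ by at most $2\delta$. Therefore
\[
|\hat u_s-\hat{\bar u}_s|\lesssim\delta\lambda^{16}\quad\text{on }\Omega_\lambda.
\]
By Lemma \ref{L:nash}(i), all four densities are bounded in $L^2$ for $s\in[\frac13,\frac23]$. Using Lemma \ref{L:freq} outside $\Omega_\lambda$, we obtain
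\[
\int_{1/3}^{2/3}\|u_s-\bar u_s\|_2^2\,\dif s\leq C(\delta^2\lambda^{83}+\lambda^{-\alpha})\leq C\delta^{\frac{2\alpha}{83+\alpha}},
\]
for $\lambda=1\vee\delta^{-2/(83+\alpha)}$. The same bound holds for $w_s-\bar w_s$. Averaging \eqref{CK} over $s\in[\frac13,\frac23]$ and using $83+\alpha\leq85$, we find $|\Gamma_1-\bar\Gamma_1|\leq C\delta^{2\gamma}$.

We take the geometric mean of this bound and the one in Lemma \ref{L:nash}(ii). It follows that
\[
|\Gamma_1-\bar\Gamma_1|(z,z')\leq C\delta^\gamma G(z'-\theta_1z),\qquad G:=\<\cdot\>^{-17}.
\]
By \eqref{Cond}, the kernel of $U_{1,0}-P_1$ is therefore bounded in absolute value by
\[
C\delta^\gamma H(z'-\theta_1z),\qquad H(\zeta):=\mE\,G(\zeta-Z^{(1)}_1).
\]
Since $H\in L^1\cap L^\infty$, the first assertion follows.

Now let $\alpha<2$. By Peetre's inequality, $G(\zeta)\lesssim\mE G(\zeta-Z_1^{(0)})$. Hence $H\lesssim G*p_1$. Applying Peetre's inequality to the two factors of $\cN$ in \eqref{HZ}, we get
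\[
p_1(\zeta-\zeta')\lesssim\<\zeta'\>^{6+2\alpha}p_1(\zeta).
\]
Since $17-(6+2\alpha)>6$, we conclude that $H\lesssim p_1$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Unless stated otherwise, constants depend only on $\alpha,M,F$.

{\bf (Decay).} By Theorem \ref{thm1}(ii) and \eqref{K1}, the field is admissible and bounded in $L^4\cap L^\infty$ on $[1,\infty)$. Lemmas \ref{L:rep} and \ref{L:decay} give $\|f(T)\|_\infty\leq CT^{-9/8}$ for $T\geq4$. So there is $T_0=T_0(\alpha,M,F)\geq4$ such that
\begin{align}\label{Small}
MT\|f(T)\|_\infty\leq1,\qquad T\geq T_0.
\end{align}
For such $T$, define
\[
f^T(t,x,v):=T^{2+\frac3\alpha}f(Tt,T^{1+\frac1\alpha}x,T^{\frac1\alpha}v).
\]
This is again a solution of \eqref{VP}. Its field, density and mass are
\[
E^T(t,x)=T^{1-\frac1\alpha}E(Tt,T^{1+\frac1\alpha}x),\quad\rho^T(t,x)=T^2\rho(Tt,T^{1+\frac1\alpha}x),\quad M_T=T^{-1-\frac3\alpha}M.
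\]
Condition \eqref{Small} says precisely that $M_T\|f^T(1)\|_\infty\leq1$. We can therefore apply Lemma \ref{L:field} to $f^T(1+\cdot)$, and then Lemma \ref{L:nash}(i). This gives
\[
\int_1^2\|E^T\|_4\,\dif t\leq CM_T^{7/12}\leq C,\qquad \|f^T(2)\|_\infty\leq CM_T\leq C.
\]
Thus $f^T(2+\cdot)$ is a solution whose mass and supremum are bounded independently of $T$. By \eqref{Univ} and \eqref{K1}, $\|E^T\|_4+\|E^T\|_\infty\leq C$ on $[3,4]$. Lemma \ref{L:density} now gives $\|\rho^T(4)\|_\infty\leq CM_T$. In the original variables, we have shown that
\[
\|f(2T)\|_\infty\leq CT^{-3-\frac6\alpha},\qquad\|\rho(4T)\|_\infty\leq CT^{-3-\frac3\alpha},\qquad T\geq T_0.
\]
On $[1,4T_0]$ we use \eqref{Univ} and $f\leq F$. The bound for $E$ follows from \eqref{K1}. This proves (i).

{\bf (Asymptotic profile).} By (i), $\int_1^\infty\|E\|_\infty\dif t\leq C$. For $t\geq2$, we rescale $[1,t]$ to the unit interval by means of $\mT_{t-1}$. The rescaled field satisfies the assumption of Lemma \ref{L:pert} with
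\begin{align}\label{Delta}
\delta=(t-1)^{-\frac1\alpha}\int_1^t\|E(s)\|_\infty\dif s\leq Ct^{-\frac1\alpha}.
\end{align}
Hence
\[
\|f(t)-P_{t-1}f(1)\|_1+t^{3+\frac6\alpha}\|f(t)-P_{t-1}f(1)\|_\infty\leq Ct^{-1/170}.
\]
For the free evolution, since $\mT_s\theta_s=\theta_1\mT_s$, we have
\[
s^{3+\frac6\alpha}P_sf(1)(\mT_s^{-1}z)=\int_{\R^6}p_1(z-\theta_1\mT_sz_0)f(1,z_0)\dif z_0.
\]
The function $p_1$ is integrable and uniformly continuous, and $\mT_sz_0\to0$ as $s\to\infty$. By dominated convergence, the right-hand side tends to $Mp_1$ in $L^1\cap L^\infty$. Finally, $s\mapsto p_s$ is continuous in $L^1\cap L^\infty$ at $s=1$, so by scaling we may replace $p_{t-1}$ by $p_t$. This proves (ii).

{\bf (Two-sided estimates).} Let $\alpha<2$. Estimate \eqref{Rel} follows from \eqref{Delta} and the second assertion of Lemma \ref{L:pert}.

For the solution in Theorem \ref{thm1}(iii), the field is bounded and log-Lipschitz down to $t=0$. Also $\int_0^\infty\|E\|_\infty\dif t$ is bounded in terms of $\alpha$, $M$, $F$ and $\|f_0\|_*$. By Lemma \ref{L:rep}, the same argument applies on $[0,t]$, and it gives
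\[
|f(t)-P_tf_0|\leq Ct^{-1/170}P_tf_0,\qquad t\geq2.
\]
Suppose in addition that $f_0$ has compact support. For $z_0$ in the support, the logarithmic gradient bound in \eqref{HZ} yields
\[
|\log p_t(z-\theta_tz_0)-\log p_t(z)|\lesssim|\theta_1\mT_tz_0|\leq C(f_0)\,t^{-\frac1\alpha},\qquad z\in\R^6,\ t\geq2.
\]
Thus $P_tf_0=(1+O(t^{-1/\alpha}))Mp_t$, uniformly in $z$, and \eqref{Rel2} follows. The explicit two-sided estimate is then a consequence of \eqref{HZ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} R. Alexandre, Fractional order kinetic equations and hypoellipticity. {\it Anal. Appl.} {\bf 10} (2012), 237--247.

\bibitem{AN} P. Auscher and L. Niebel, Existence and upper bounds of fundamental solutions to kinetic equations with rough non-local diffusion. arXiv:2610.06214.

\bibitem{BBGL} J. Bennett, N. Bez, S. Guti\'errez and S. Lee, On the Strichartz estimates for the kinetic transport equation. {\it Comm. Partial Differential Equations} {\bf 39} (2014), 1821--1826.

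\bibitem{Bo93} F. Bouchut, Existence and uniqueness of a global smooth solution for the Vlasov--Poisson--Fokker--Planck system in three dimensions. {\it J. Funct. Anal.} {\bf 111} (1993), 239--258.

\bibitem{Bo95} F. Bouchut, Smoothing effect for the non-linear Vlasov--Poisson--Fokker--Planck system. {\it J. Differential Equations} {\bf 122} (1995), 225--238.

\bibitem{Bo02} F. Bouchut, Hypoelliptic regularity in kinetic equations. {\it J. Math. Pures Appl.} {\bf 81} (2002), 1135--1159.

\bibitem{Car} A. Carpio, Long-time behaviour for solutions of the Vlasov--Poisson--Fokker--Planck equation. {\it Math. Methods Appl. Sci.} {\bf 21} (1998), 985--1014.

\bibitem{CSV} J. A. Carrillo, J. Soler and J. L. V\'azquez, Asymptotic behaviour and self-similarity for the three dimensional Vlasov--Poisson--Fokker--Planck system. {\it J. Funct. Anal.} {\bf 141} (1996), 99--132.

\bibitem{Cas98} F. Castella, The Vlasov--Poisson--Fokker--Planck system with infinite kinetic energy. {\it Indiana Univ. Math. J.} {\bf 47} (1998), 939--964.

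\bibitem{Cas99} F. Castella, Propagation of space moments in the Vlasov--Poisson equation and further results. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 16} (1999), 503--533.

\bibitem{CP} F. Castella and B. Perthame, Estimations de Strichartz pour les \'equations de transport cin\'etique. {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 322} (1996), 535--540.

\bibitem{De} P. Degond, Global existence of smooth solutions for the Vlasov--Fokker--Planck equation in 1 and 2 space dimensions. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 19} (1986), 519--542.

\bibitem{Gru} F. Grube, Pointwise estimates of the fundamental solution to the fractional Kolmogorov equation. Preprint, 2024.

\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang, Second order fractional mean-field SDEs with singular kernels and measure initial data. arXiv:2302.04392.

\bibitem{HZ} H. Hou and X. Zhang, Heat kernel estimates for nonlocal kinetic operators. arXiv:2410.18614.

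\bibitem{JKY} J.-F. Jabir, D. Kinzebulatov and C. Yue, Kinetic SDEs and kinetic Fokker--Planck equations with critical Morrey-type drifts, and local blow-ups. arXiv:2610.17319.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates. {\it Amer. J. Math.} {\bf 120} (1998), 955--980.

\bibitem{LP} P.-L. Lions and B. Perthame, Propagation of moments and regularity for the 3-dimensional Vlasov--Poisson system. {\it Invent. Math.} {\bf 105} (1991), 415--430.

\bibitem{Lo} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density. {\it J. Math. Pures Appl.} {\bf 86} (2006), 68--79.

\bibitem{Mi} E. Miot, A uniqueness criterion for unbounded solutions to the Vlasov--Poisson system. {\it Comm. Math. Phys.} {\bf 346} (2016), 469--482.

\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations. {\it Amer. J. Math.} {\bf 80} (1958), 931--954.

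\bibitem{Pe} B. Perthame, Time decay, propagation of low moments and dispersive effects for kinetic equations. {\it Comm. Partial Differential Equations} {\bf 21} (1996), 659--686.

\bibitem{Pf} K. Pfaffelmoser, Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data. {\it J. Differential Equations} {\bf 95} (1992), 281--303.

\bibitem{RZ} C. Ren and X. Zhang, Heat kernel estimates for kinetic SDEs with drifts being unbounded and in Kato's class. arXiv:2401.13873.

\bibitem{Sch} J. Schaeffer, Global existence of smooth solutions to the Vlasov--Poisson system in three dimensions. {\it Comm. Partial Differential Equations} {\bf 16} (1991), 1313--1335.

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos. In {\it \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. {\bf 1464}, Springer, 1991, 165--251.

\end{thebibliography}

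\end{document}
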